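\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz-cd}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ev}{\operatorname{Ev}}
\newcommand{\Evs}{\operatorname{Evs}}
\newcommand{\RPhi}{\operatorname{R\Phi}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\LJ}{\operatorname{LJ}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ABV}{\mathrm{ABV}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Sk}{\mathfrak{S}_k}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\pH}{{}^{p}\!H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
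\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[ABV-packets for inner forms of $\GL_n$]{Vogan's conjecture for inner forms of $\GL_n$\\ and a sharp bound for ABV-packets beyond Arthur type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an inner form of $\GL_n$ over a $p$-adic field. Let $\phi$ be a Langlands parameter whose generic conormal vector is a direct sum of pieces with at most one modulus each. We prove that the size of the ABV-packet of $\phi$ for $G$, counted with multiplicities, is at most the multiplicity of the conormal bundle of $\phi$ in the commuting scheme. Every value of this bound is attained. The bound equals one exactly when the conormal bundle has a dense orbit, as it does for Arthur parameters. This gives Vogan's conjecture for all inner forms of $\GL_n$. It also shows that the Jacquet--Langlands transfer of any irreducible representation with a dense conormal orbit is zero or irreducible up to sign.
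\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Following the theory of Adams, Barbasch and Vogan for real groups \cite{ABV}, Vogan \cite{Vog} used microlocal geometry to attach a packet of representations to every Langlands parameter of a $p$-adic group. He predicted that Arthur's packets are among these ABV-packets. Cunningham and Ray \cite{CR} proved this for $\GL_n(F)$: for every Arthur parameter $\psi$,
\begin{equation}\label{eq:CR}
\Pi^\ABV_{\phi_\psi}(\GL_n(F))=\{\pi_\psi\}
\qquad\text{and}\qquad
\eta^{\Evs}_{\phi_\psi}=[\pi_\psi].
\end{equation}
For general Langlands parameters the packets need not be singletons \cite{CFK}. In this paper we show that \eqref{eq:CR} is the first case of a sharp inequality, which holds on every inner form of $\GL_n$ and for many parameters that are not of Arthur type.

Let $D$ be a central division algebra of degree $d$ over $F$, and put $G=\GL_m(D)$ and $n=md$. Let $\phi$ be a Langlands parameter for $\GL_n(F)$, not necessarily relevant for $G$. It determines an orbit $C_\phi$ of a group $H$ in a Vogan variety $V$. Each irreducible representation $\pi$ of $G$ with the same infinitesimal parameter determines a simple perverse sheaf $\mathcal P(\pi)$ on $V$. With $\mm_\phi(\pi)=\operatorname{rank}\Evs_\phi\mathcal P(\pi)$, the ABV-packet is
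\[
\Pi^\ABV_\phi(G)=\{\pi : \mm_\phi(\pi)\neq0\}.
\]
The closure of the conormal bundle $\Lambda_\phi$ of $C_\phi$ is an irreducible component of the \emph{commuting scheme}
\[
\Lambda=\{(x,y)\in V\times V^* : [x,y]=0\},
\]
which need not be reduced. Let $\nu(\phi)$ be the multiplicity of this component in $\Lambda$, and let $c(\phi)$ be the codimension of a generic $H$-orbit in $\Lambda_\phi$. We call $\phi$ \emph{rigid} if $c(\phi)=0$, or equivalently $\nu(\phi)=1$. We call $\phi$ \emph{mild} if a generic point of $\Lambda_\phi$ is a direct sum of conormal vectors for parameters with $c\le1$ (Definition~\ref{def:mild}). Arthur parameters are rigid. Mild parameters can have arbitrarily large $c(\phi)$. They include every parameter whose infinitesimal parameter does not contain six consecutive twists of one representation, and in particular the parameter studied in \cite{CFK}.

Our main result, Theorem~\ref{thm:main}, states that for every $G$ and every mild $\phi$,
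\begin{equation}\label{eq:bound}
\#\Pi^\ABV_\phi(G)\ \le\ \sum_\pi \mm_\phi(\pi)\ \le\ \nu(\phi).
\end{equation}
It has the following consequences and complements.
\begin{itemize}
\item If $\phi$ is rigid, then $\Pi^\ABV_\phi(G)$ has at most one element, and its virtual representation is the Jacquet--Langlands transfer $\LJ[\pi_\phi]$. Thus $\LJ[\pi_\phi]$ is zero or irreducible up to an explicit sign.
\item Arthur packets of $\GL_m(D)$ are ABV-packets, with the same virtual representations. The case $D=F$ is \eqref{eq:CR}. The result passes to $\SL_m(D)$; see Section~\ref{sec:SL}.
\item For every $\nu\ge2$ there are $G$ and $\phi$ with $c(\phi)=1$ and $\#\Pi^\ABV_\phi(G)=\nu(\phi)=\nu$; see Section~\ref{sec:examples}. So \eqref{eq:bound} is sharp, and in the first statement rigidity cannot be weakened to $c(\phi)\le1$.
\end{itemize}
We do not know whether \eqref{eq:bound} holds for parameters that are not mild, and we do not claim that it is sharp for the split group when $\nu(\phi)>1$.

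Here is an outline of the proof. Suppose that the sum in \eqref{eq:bound} is at least $k$. We pass to the Vogan variety of $\phi^{\oplus k}$, on which $\GL_k(\CC)$ acts. The fixed locus of the diagonal torus is $V^k$, and the symmetric group $\Sk$ permutes its factors. We build an $\Sk$-equivariant perverse sheaf on a slice in $V^k$ which contains the external product of $k$ members of the packet. Its Morse group must then contain the regular representation of $\Sk$. On the other hand, the same Morse group can be computed from vanishing cycles on the whole Vogan variety of $\phi^{\oplus k}$. These are supported on tuples of matrices with $Y_j^{\nu_j}=0$, where $\prod_j\nu_j=\nu(\phi)$. A computation with Springer sheaves shows that the sign character cannot occur if $k>\nu(\phi)$.

\subsection{Relation to other work}

Other proofs of \eqref{eq:CR} come from the work of Riddlesden \cite{Rid} and Lo \cite{Lo}. Cunningham, Hazeltine, Liu, Lo, Ray and Xu \cite{CHLLRX} recently proved Vogan's conjecture for quasisplit classical groups and their pure inner forms, assuming a twisted Kazhdan--Lusztig hypothesis. Ciubotaru and Okada \cite{CO} characterize microlocal packets of Arthur type for general groups by two support conditions. These theorems concern Arthur parameters and pure inner forms. For $D\neq F$, the group $\GL_m(D)$ is not a pure inner form of $\GL_n$.

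Badulescu \cite{Bad08} proved that the transfer of an irreducible unitary representation is zero or irreducible up to sign. For ladder representations this can be read from the determinantal formula of \cite{LM14}. The Arthur case of our theorem could also be deduced from \cite{CR}, \cite{Bad08} and the transfer formula of Proposition~\ref{prop:transfer}. Our proof uses neither \eqref{eq:CR} nor unitarity, and the main point of the paper is the inequality \eqref{eq:bound}.

Rigidity is the open orbit condition of Geiss, Leclerc and Schr\"oer, studied for $\GL_n$ by Lapid and M\'{\i}nguez \cite{LM18}. For $D=F$ and $\nu(\phi)=1$, the inequality \eqref{eq:bound} is a microlocal counterpart in type $A$ of the open orbit conjecture \cite[Conjecture 23.1]{GLS07}, whose case of cluster monomials is proved in \cite{KKKO18}. Our concern is chiefly with $D\ne F$ and with $\nu(\phi)>1$.

The idea of testing irreducibility by permuting copies of an object comes from the $R$-matrix arguments of Kang, Kashiwara, Kim and Oh \cite{KKKO15}. The cycle classes in Section~\ref{sec:springer} are a special case of the stable envelopes of \cite{MO}.

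\subsection{Notation}

Throughout, $F$ is a $p$-adic field with Weil group $W_F$. A Langlands parameter is a semisimple $n$-dimensional representation $\phi$ of $W_F\times\SL_2(\CC)$. Its infinitesimal parameter is $\lambda(w)=\phi(w,\operatorname{diag}(|w|^{1/2},|w|^{-1/2}))$. Arthur parameters $\psi$ and the associated Langlands parameters $\phi_\psi$ are as in \cite{CR}.

Sheaves have complex coefficients and are taken in the classical topology. We normalize vanishing cycles by
\[
\RPhi_f\mathcal F=(R\Gamma_{\{\operatorname{Re}f\ge0\}}\mathcal F)|_{f=0},
\]
so that $\RPhi_f$ is exact for the perverse $t$-structure. Our reference for singular support, vanishing cycles and characteristic cycles is \cite{KS}. We write $\chi$ for the Euler characteristic.

\section{Preliminaries on ABV-packets for inner forms}\label{sec:prelim}

\subsection{Spectral side}

A parameter $\phi$ is \emph{relevant} for $G=\GL_m(D)$ if $d$ divides the dimension of each of its irreducible summands. Irreducible representations of $G$ correspond bijectively to relevant parameters. We write $\pi^G_\phi$ for the irreducible representation attached to $\phi$ and $M^G_\phi$ for its standard representation, and we omit the superscript when $D=F$. Let $\Pi_\lambda(G)$ be the set of irreducible representations with infinitesimal parameter $\lambda$.

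The Jacquet--Langlands transfer \cite{Bad07} is the homomorphism of Grothendieck groups given by
\begin{equation}\label{eq:LJ}
\LJ[M_\phi]=\begin{cases}[M^G_\phi]&\text{if $\phi$ is relevant,}\\0&\text{otherwise.}\end{cases}
\end{equation}
The characters of $\tau$ and $\LJ\tau$ agree on matching regular semisimple classes, up to the Kottwitz sign $(-1)^{n-m}$. For an Arthur parameter $\psi$, put $\eta_\psi(G)=\LJ[\pi_{\phi_\psi}]$. The Arthur packet $\Pi_\psi(G)$ is the set of irreducible representations that occur in $\eta_\psi(G)$; see \cite{Bad08,AKMS}.

\subsection{Geometric side}\label{ssec:geom}

Let $E=\CC^n$ be the space of $\lambda$. Let $\hh\subset\End E$ be the commutant of $\lambda$, and let $H=\hh^\times$. Let $V$ and $V^*$ be the subspaces of $\End E$ on which $W_F$ acts by $|\cdot|$ and $|\cdot|^{-1}$. They are dual under the trace form. The finitely many $H$-orbits in $V$ are the sets $C_\phi$, for $\phi$ with infinitesimal parameter $\lambda$. The conormal space to an orbit at $x$ is
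\[
\Lambda_x=\{y\in V^*:[x,y]=0\}.
\]

The algebra $D$ determines a character $\omega_D$ of order $d$ of the centre $\mu_n$ of $\SL_n(\CC)$. The sheaves attached to $G$ are the $(H\cap\SL_n(\CC))$-equivariant perverse sheaves on $V$ on which $\mu_n$ acts by $\omega_D$. We denote their category by $\Per^D(V)$. It is convenient to use instead the group
\[
\widetilde H=\{(h,u)\in H\times\CC^\times:\det h=u^d\}.
\]
The map $(h,t)\mapsto(th,t^m)$ identifies $\widetilde H$ with the quotient of $(H\cap\SL_n(\CC))\times\CC^\times$ by $\mu_m=\ker\omega_D$, and scalars act trivially on $V$. So $\Per^D(V)$ is also the category of $\widetilde H$-equivariant perverse sheaves on which $\mu_d=\ker(\widetilde H\to H)$ acts by a fixed faithful character.

Let $A\subset H$ be a connected closed subgroup, with preimage $\widetilde A$. Then $\mu_d\to\pi_0(\widetilde A)$ is surjective. It is injective if and only if $\det|_A$ is the $d$-th power of a character. The stabilizers $H_x$ are connected, so an orbit $C$ carries a nonzero equivariant local system with the prescribed central character exactly when its parameter is relevant. In that case there is a unique irreducible one, $\mathcal L_C$, and it has rank one. The simple objects of $\Per^D(V)$ are therefore
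\[
\mathcal P(\pi)=\IC(C_\pi,\mathcal L_{C_\pi}),\qquad\pi\in\Pi_\lambda(G),
\]
where $C_\pi$ is the orbit of the parameter of $\pi$. Their stalks vanish on irrelevant orbits.

Fix $\phi$. Its restriction to $\SL_2(\CC)$ gives an $\mathfrak{sl}_2$-triple with nilpotent elements $x\in C_\phi$ and $x^-\in V^*$. Put
\[
N=\{v\in V:[x^-,v]=0\},\qquad S_1=x+N.
\]
Then $V=[\hh,x]\oplus N$. The action map $H\times S_1\to V$ is smooth along $H\times\{x\}$, and hence everywhere, by the contracting action on the Slodowy slice $S_1$. Choose $y\in\Lambda_x$ such that $(x,y)$ lies in the closure of no other conormal bundle, and put $f_1(x+v)=\tr(yv)$. If $\mathcal F$ is perverse and constructible for the orbits, then the Morse group
\begin{equation}\label{eq:morse}
\bigl(\RPhi_{f_1}(\mathcal F|_{S_1}[-\dim C_\phi])\bigr)_x
\end{equation}
is concentrated in degree zero. Its dimension $\mm_\phi(\mathcal F)$ is the multiplicity of $\Lambda_\phi$ in the characteristic cycle of $\mathcal F$, and it is the rank of the local system $\Evs_\phi\mathcal F$ of \cite{CFMMX}. Write $\mm_\phi(\pi)=\mm_\phi(\mathcal P(\pi))$. The packet $\Pi_\phi^\ABV(G)$ is the support of the virtual representation
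\[
\eta^{\Evs}_\phi(G)=\sum_{\pi\in\Pi_\lambda(G)}(-1)^{\dim C_\pi-\dim C_\phi}\,\mm_\phi(\pi)\,[\pi].
\]
If $\phi$ is relevant, then $\mm_\phi(\pi^G_\phi)=1$.

\subsection{The Kazhdan--Lusztig formula and transfer}

For a relevant parameter $\phi'$ and $x'\in C_{\phi'}$, one has
\begin{equation}\label{eq:KL}
[M^G_{\phi'}]=\sum_{\pi\in\Pi_\lambda(G)}(-1)^{\dim C_\pi}\chi(\mathcal P(\pi)_{x'})\,[\pi].
\end{equation}
This is the $p$-adic Kazhdan--Lusztig conjecture, which holds for inner forms of general linear groups by \cite[Theorems D and E]{Sol}. We have used the odd vanishing of \cite{Lus} to write the multiplicities as Euler characteristics. Formula \eqref{eq:KL} is not needed for the inequality \eqref{eq:bound}.

\begin{proposition}\label{prop:transfer}
For every Langlands parameter $\phi$, we have $\eta^{\Evs}_\phi(G)=\LJ\,\eta^{\Evs}_\phi(\GL_n(F))$.
\end{proposition}

\begin{proof}
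The characteristic cycle of $\mathcal F$ depends linearly on the function $x'\mapsto\chi(\mathcal F_{x'})$. So there are integers $a_{\phi'}$, independent of $D$, such that
\[
(-1)^{\dim C_\phi}\mm_\phi(\mathcal F)=\sum_{\phi'}a_{\phi'}\,\chi(\mathcal F_{x'}),\qquad x'\in C_{\phi'},
\]
for all perverse $\mathcal F$ constructible for the orbits. By \eqref{eq:KL} and the vanishing of stalks on irrelevant orbits,
\[
\eta^{\Evs}_\phi(G)=\sum_{\phi'\text{ relevant}}a_{\phi'}[M^G_{\phi'}].
\]
Now compare with the same formula for $D=F$, using \eqref{eq:LJ}.
\end{proof}

\section{The commuting scheme}\label{sec:commuting}

\subsection{Rigid and mild parameters}

Let $\Lambda$ be the scheme-theoretic fibre over $0$ of the bracket $V\times V^*\to\hh$. Its underlying set is the union of the conormal bundles $\Lambda_\phi$, each of dimension $\dim V$.

\begin{definition}\label{def:mild}
Let $\nu(\phi)$ be the length of the local ring of $\Lambda$ at the generic point of $\Lambda_\phi$. Let $c(\phi)$ be the least codimension of an $H$-orbit in $\Lambda_\phi$. The parameter $\phi$ is \emph{rigid} if $c(\phi)=0$. It is \emph{mild} if it has a decomposition $\phi=\phi_1\oplus\dots\oplus\phi_r$ such that $c(\phi_j)\le1$ for all $j$ and $H\cdot(\Lambda_{\phi_1}\times\dots\times\Lambda_{\phi_r})$ is dense in $\Lambda_\phi$.
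\end{definition}

The $\phi_j$ need not be irreducible. In particular, $c(\phi)\le1$ implies that $\phi$ is mild.

The bracket is a moment map, so the rank of its differential at a point is the dimension of the orbit of that point. Hence the tangent space of $\Lambda$ at a general point of $\Lambda_\phi$ has dimension $\dim V+c(\phi)$. Thus $c(\phi)$ is the embedding dimension of the local ring in Definition~\ref{def:mild}, and $\phi$ is rigid if and only if $\nu(\phi)=1$.

\begin{lemma}\label{lem:classes}
\begin{enumerate}
\item For every Arthur parameter $\psi$, the parameter $\phi_\psi$ is rigid.
\item Let $l$ be the largest integer for which $\lambda$ contains $\rho,\rho|\cdot|,\dots,\rho|\cdot|^{l-1}$ for some irreducible $\rho$. If $l\le4$ then $\phi$ is rigid, and if $l=5$ then $\phi$ is mild.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is known \cite[Chapter 6]{CFMMX}; we recall the argument. Let $(e_i,h_i,e_i^-)$, $i=1,2$, be the two commuting triples of $\psi$. Since $\psi(W_F)$ is bounded, $V$, $\hh$ and $V^*$ are the weight spaces of $h_1+h_2$ of weights $2$, $0$ and $-2$ in the commutant of $\psi(W_F)$. Take $x=e_1$ and $y=e_2^-$. The kernel of $\ad e_1$ is a sum of $h_1$-weight spaces of weights $p\ge0$. On each of them, $\ad e_2^-$ maps $h_2$-weight $-p$ onto $h_2$-weight $-p-2$. Hence $[\hh_x,y]=\Lambda_x$, and the orbit of $(x,y)$ is open in $\Lambda_\phi$.

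For (2), $\Lambda$ is a variety of modules over a product of preprojective algebras of type $A_i$ with $i\le l$. These algebras have finite representation type for $i\le4$ and tame type for $i=5$; see \cite{GLS05}. So a component whose general module is indecomposable has $c=0$ if $l\le4$, and $c\le1$ if $l=5$. By \cite[Theorem 1.1]{CBS}, every component is the closure of a direct sum of such components.
\end{proof}

\subsection{Matrix solutions of the commuting equation}\label{ssec:matrix}

Let $\phi=\phi_1\oplus\dots\oplus\phi_r$ be mild, and let $E=E_1\oplus\dots\oplus E_r$ be the corresponding decomposition. The elements $x$ and $x^-$ are block diagonal. So $N$, its annihilator $N^\perp\subset V^*$, $\hh_x$ and $\Lambda_x$ are direct sums of blocks. Let $\Lambda_x^{\rm diag}=\bigoplus_j\Lambda_{x_j}$ be the block diagonal part of $\Lambda_x$. By assumption, $H_x\cdot\Lambda_x^{\rm diag}$ is dense in $\Lambda_x$. A general $y\in\Lambda_x^{\rm diag}$ therefore has the following two properties, the second by generic smoothness.
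\begin{enumerate}
\item[(i)] The point $(x,y)$ lies on only one component of $\Lambda$, and $\Lambda$ is Cohen--Macaulay there.
\item[(ii)] The space $[\hh_x,y]$ contains all off-diagonal blocks of $\Lambda_x$, and its $j$-th diagonal block has codimension $c(\phi_j)$ in $\Lambda_{x_j}$.
\end{enumerate}
We fix such a $y$.

For $k\ge1$, the representation $\lambda^{\oplus k}$ on $E\otimes\CC^k$ has Vogan variety $V_k=V\otimes\gl_k$, with group $H_k=(\hh\otimes\gl_k)^\times$. We write $x$ and $y$ also for $x\otimes1$ and $y\otimes1$. If $u(t)=\sum u_it^i$ is a convergent series with vector coefficients and $Y\in\gl_k$ is small or nilpotent, put $u(Y)=\sum u_i\otimes Y^i$.

\begin{proposition}\label{prop:solutions}
There are positive integers $\nu_1,\dots,\nu_r$ with product $\nu(\phi)$, and series $v_j(t)$ without constant term and with coefficients in the $j$-th diagonal block of $N$, such that the following holds for every $k$. Put
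\[
Z=\{(Y_1,\dots,Y_r)\in\gl_k^r : Y_j^{\nu_j}=0\text{ for all }j\}.
\]
Then $\iota(Y_1,\dots,Y_r)=\sum_jv_j(Y_j)$ defines a closed embedding $Z\to N\otimes\gl_k$. Moreover, if $v\in N\otimes\gl_k$ is sufficiently small and
\begin{equation}\label{eq:comm}
[x+v,\,y+\xi]=0\quad\text{for some }\xi\in N^\perp\otimes\gl_k,
\end{equation}
then $v\in\iota(Z)$.
\end{proposition}

\begin{proof}
Put $U=N\oplus N^\perp$, and define $\kappa_k:U\otimes\gl_k\to\hh\otimes\gl_k$ by
\[
\kappa_k(v,\xi)=[x+v,y+\xi]=[x,\xi]+[v,y]+[v,\xi].
\]
Its differential at $0$ is $\delta\otimes1$, where $\delta(v,\xi)=[x,\xi]+[v,y]$.

We have $V^*=N^\perp\oplus\Lambda_x$. So $\ad x$ maps $N^\perp$ isomorphically onto $[x,V^*]$, which is the orthogonal of $\hh_x$ in $\hh$. It follows that projection to $N$ identifies $\ker\delta$ with the annihilator of $[\hh_x,y]$ in $N\cong\Lambda_x^*$. By (ii), $\ker\delta$ is a direct sum of lines, one in the $j$-th diagonal block for each $j$ in $J=\{j:c(\phi_j)=1\}$. For $j\in J$, choose a linear form $\ell_j$ on the $j$-th diagonal block of $N$ which is nonzero on the corresponding line, and extend it by zero to $U$. Choose also a projection $\operatorname{pr}:\hh\to\operatorname{im}\delta$ that respects blocks. By the inverse function theorem,
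\begin{equation}\label{eq:chart}
\bigl((\operatorname{pr}\otimes1)\circ\kappa_k,\ (\ell_j\otimes1)_{j\in J}\bigr):
U\otimes\gl_k\longrightarrow(\operatorname{im}\delta\otimes\gl_k)\times\gl_k^J
\end{equation}
is a local analytic isomorphism at $0$.

Apply this with $k=1$ in the $j$-th diagonal block. For $j\in J$ we obtain a series $u_j(t)$ with coefficients in that block of $U$, such that $u_j(0)=0$, $\operatorname{pr}\kappa_1(u_j(t))=0$ and $\ell_j(u_j(t))=t$. Put $g_j(t)=\kappa_1(u_j(t))$. Substituting a matrix for $t$ is a ring homomorphism, and different diagonal blocks have product zero. Hence
\[
\kappa_k\Bigl(\sum_{j\in J}u_j(Y_j)\Bigr)=\sum_{j\in J}g_j(Y_j).
\]
In particular $\sum u_j(Y_j)$ is the preimage of $(0,(Y_j))$ under \eqref{eq:chart}. So the analytic germ $\{\kappa_k=0\}$ is identified with the germ $\{g_j(Y_j)=0,\ j\in J\}$.

For $k=1$, this germ is the intersection of $\Lambda$ with the affine space $(x,y)+U$. That space has dimension $\dim V$. It is transverse to $\Lambda_\phi$ at $(x,y)$, because $N\cap[\hh,x]=0$ and $N^\perp\cap\Lambda_x=0$. By (i), the intersection has length $\nu(\phi)$. Thus each $g_j$ has a finite order of vanishing $\nu_j$, the local ring of the intersection is $\bigotimes_{j\in J}\CC[t]/(t^{\nu_j})$, and $\prod_{j\in J}\nu_j=\nu(\phi)$. For small $Y$, the equation $g_j(Y)=0$ is equivalent to $Y^{\nu_j}=0$.

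For $j\in J$ let $v_j$ be the $N$-component of $u_j$, and for $j\notin J$ put $v_j=0$ and $\nu_j=1$. The map $\iota$ is polynomial on $Z$, and the $\ell_j\otimes1$ give it a left inverse. So it is a closed embedding. Finally, \eqref{eq:comm} reads $[x+v,\xi]=-[v,y]$. Since $\ad x$ is injective on $N^\perp\otimes\gl_k$, this forces $\xi$ to be small when $v$ is small. Then $(v,\xi)$ lies in the germ just described.
\end{proof}

\section{Hyperbolic restriction on the nilpotent cone}\label{sec:springer}

Let $L=\GL_k(\CC)$, with diagonal torus $T$ and Weyl group $\Sk$. Let $\mathfrak b$ and $\mathfrak n$ be the upper triangular and strictly upper triangular matrices, and let $\mathcal N\subset\gl_k$ be the nilpotent cone. We embed $L$ diagonally in $L^r$, and we put $R=H_T^*(\mathrm{pt})$.

Let $A$ be a vector space and $X\subset A\otimes\gl_k$ a closed $T$-stable subvariety. Let $i$ be the inclusion of $X^+=X\cap(A\otimes\mathfrak b)$ in $X$. The \emph{hyperbolic restriction} \cite{Bra} of a $T$-equivariant complex $\mathcal F$ on $X$ is
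\[
\Res\mathcal F=(i^!\mathcal F)|_{X^T}.
\]
It commutes with direct image under equivariant closed embeddings. The adjunction $i_*i^!\mathcal F\to\mathcal F$ gives a morphism
\[
\alpha:\Res\mathcal F\longrightarrow\mathcal F|_{X^T}.
\]
If $\mathcal F$ is $L$-equivariant, then the target of $\alpha$ is equivariant for the normalizer of $T$. In particular $\Sk$ acts on $H^*_T(\mathcal F_0)$.

\begin{proposition}\label{prop:springer}
Let $Z\subset\mathcal N^r$ be defined by $Y_j^{\nu_j}=0$, and suppose that $k>\nu_1\cdots\nu_r$. Let $\mathcal K$ be an $L^r$-equivariant perverse sheaf on $Z$.
\begin{enumerate}
\item The stalk $(\Res\mathcal K)_0$ is concentrated in degree zero, and $H_T^*(\mathcal K_0)$ is a torsion-free $R$-module.
\item The map $\alpha:H^0_T((\Res\mathcal K)_0)\to H_T^0(\mathcal K_0)$ is injective. Its image is stable under $\Sk$ and does not contain the sign character.
\end{enumerate}
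\end{proposition}

\begin{proof}
The category of $L^r$-equivariant perverse sheaves on $\mathcal N^r$ is semisimple, and its simple objects are the intersection complexes of orbits with constant coefficients. (Semisimplicity is the standard consequence of the odd vanishing of the equivariant Borel--Moore homology of Steinberg varieties.) The closure of an orbit in $Z$ has a resolution
\[
\varpi:T^*\mathcal B\to Z,\qquad\mathcal B=L^r/P=L/P_1\times\dots\times L/P_r,
\]
given by the flags of kernels of powers, where $P_j$ is a standard parabolic subgroup with at most $\nu_j$ blocks. All the assertions pass to direct sums and direct summands. By the decomposition theorem, we may assume that $\mathcal K=\varpi_*\CC[2e]$, where $e=\dim\mathcal B$.

Then $H_T^*(\mathcal K_0)=H_T^{*+2e}(\mathcal B)$, which is free over $R$. The variety $\Omega=\varpi^{-1}(\mathfrak n^r)$ is the union of the conormal bundles of the Schubert cells. It is thus paved by affine spaces of dimension $e$, indexed by $\mathcal B^T$. Since a cocharacter of $T$ contracts $\mathfrak n^r$ to $0$, base change gives
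\[
H^*((\Res\mathcal K)_0)=H^{\rm BM}_{2e-*}(\Omega),
\]
and likewise equivariantly. This proves (1). The source of $\alpha$ in (2) has dimension $\#\mathcal B^T$, and $\alpha$ sends an $e$-dimensional cycle on $\Omega$ to its class in $H_T^{2e}(T^*\mathcal B)=H_T^{2e}(\mathcal B)$.

We claim that the image of $\alpha$ contains the class $[b]$ of every fixed point $b=wP\in\mathcal B^T$, where $w\in\Sk^r$. Choose a diagonal $\sigma\in\gl_k^r$ whose centralizer is the Levi factor of $P$, and let $\mathfrak u$ be the nilradical of $\operatorname{Lie}P$. The varieties
\[
X_t=L^r\times_P(t\sigma+\mathfrak u),\qquad t\in\CC,
\]
form a family of affine bundles over $\mathcal B$, with $X_0=T^*\mathcal B$. For $t\ne0$, $X_t$ is the adjoint orbit of $t\sigma$. Let $O_t\subset X_t$ be the orbit of $t\,w\sigma$ under $\exp(\mathfrak n^r)$. It has dimension $e$, and it is closed, being an orbit of a unipotent group on an affine variety. It lies in $t\,w\sigma+\mathfrak n^r$, so its only $T$-fixed point is $t\,w\sigma$. The weights of its normal space at this point agree, up to signs, with those of the tangent space $T_b\mathcal B$. Restriction to fixed points is injective on $H_T^*(\mathcal B)$, so $[O_t]=\pm[b]$. The flat limit of $O_t$ as $t\to0$ is an $e$-dimensional cycle on $\Omega$ with the same class. This proves the claim.

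The classes $[b]$ are linearly independent. By counting dimensions, $\alpha$ is injective and its image is the permutation representation $\CC[\mathcal B^T]$. A point of $\mathcal B^T$ is an $r$-tuple of ordered partitions of $\{1,\dots,k\}$, the $j$-th of which has at most $\nu_j$ blocks. Since $k>\nu_1\cdots\nu_r$, there are two indices that share a block in every one of these partitions. So every point of $\mathcal B^T$ is fixed by a transposition, and the sign character does not occur.
\end{proof}

\section{Permuting copies of the parameter}\label{sec:permuting}

In this section $\phi$ is mild, $\Pi^\ABV_\phi(G)$ is nonempty, and $k>\nu(\phi)$. We keep the notation of Sections~\ref{ssec:matrix} and~\ref{sec:springer}.

\begin{lemma}\label{lem:divides}
The integer $d$ divides $n_j=\dim E_j$ for each $j$.
\end{lemma}

\begin{proof}
The torus $A=(\CC^\times)^r\subset H$ of block scalars preserves $x$, $S_1$ and $f_1$. So its preimage $\widetilde A$ acts, through $\pi_0(\widetilde A)$, on the nonzero Morse group \eqref{eq:morse} of a member of the packet. The subgroup $\mu_d$ acts faithfully. As noted in Section~\ref{ssec:geom}, it follows that $\det|_A=\prod t_j^{n_j}$ is a $d$-th power.
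\end{proof}

The group $L^r$ acts on $\bigoplus_jE_j\otimes\CC^k$ and so embeds in $H_k$. By Lemma~\ref{lem:divides}, the character $\prod_j\det(g_j)^{n_j/d}$ lifts this embedding to $\widetilde H_k$. Thus objects of $\Per^D(V_k)$ are $L^r$-equivariant. The group $L^r$ fixes $x$, $x^-$ and $y$. It therefore preserves the Slodowy slice and the function
\[
S=x+N\otimes\gl_k,\qquad f(x+v)=\tr(yv).
\]
We regard $S$ as a vector space with origin $x$. Its fixed locus is $S^T=S_1^k$, on which $\Sk$ permutes the factors and $f$ is the sum of $k$ copies of $f_1$. For a complex $\mathcal F$ on $S$, $S^T$ or $S_1$, we write $\Ev\mathcal F$ for the stalk at the origin of its vanishing cycles for $f$, $f|_{S^T}$ or $f_1$, respectively.

Let $\mathcal P\in\Per^D(V_k)$, and put
\[
\mathcal Q=\mathcal P|_S[-k^2\dim C_\phi],\qquad\mathcal K=\RPhi_f\mathcal Q.
\]
Both are $L^r$-equivariant perverse sheaves.

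\begin{lemma}\label{lem:support}
Near the origin, $\mathcal K$ agrees with an $L^r$-equivariant direct summand of $\mathcal K$ supported on $\iota(Z)$.
\end{lemma}

\begin{proof}
The singular support of $\mathcal P$ consists of commuting pairs, and $S$ is transverse to all orbits. So the singular support of $\mathcal Q$ consists of restrictions to $S$ of such pairs \cite[Proposition 5.4.13]{KS}. At a point $x+v$ of the support of $\mathcal K$, the covector $df$ lies in the singular support of $\mathcal Q$. Hence $v$ satisfies \eqref{eq:comm}. By Proposition~\ref{prop:solutions}, the support of $\mathcal K$ is contained in $\iota(Z)$ on a neighbourhood of the origin.

The embedding $\iota$ is $L^r$-equivariant, and every $L^r$-orbit in $Z$ has $0$ in its closure. So the translates of this neighbourhood cover $\iota(Z)$. Therefore $\iota(Z)\cap\operatorname{supp}\mathcal K$ is open and closed in $\operatorname{supp}\mathcal K$.
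\end{proof}

Let $\mathcal A$ be the category of perverse sheaves on $S^T$ whose vanishing cycles are zero on a punctured neighbourhood of the origin. It is an $\Sk$-stable Serre subcategory, and $\Ev$ is an exact functor from $\mathcal A$ to vector spaces.

\begin{proposition}\label{prop:subobject}
The perverse cohomology sheaves of $\Res\mathcal Q$ lie in $\mathcal A$. Moreover, there is an $\Sk$-equivariant object $\mathcal I$ of $\mathcal A$ with the following properties.
\begin{enumerate}
\item The representation $\Ev\mathcal I$ of $\Sk$ does not contain the sign character.
\item If $\mathcal S$ is a simple subquotient of some $\pH^j(\Res\mathcal Q)$ and $\Ev\mathcal S\ne0$, then $\mathcal S$ is a subquotient of $\mathcal I$.
\end{enumerate}
\end{proposition}

\begin{proof}
Hyperbolic restriction commutes with the vanishing cycles of an invariant function \cite{Ric}. More precisely, the base change morphisms
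\begin{equation}\label{eq:commute}
\Res\RPhi_f\mathcal Q\longleftarrow(\RPhi_f\,i^!\mathcal Q)|_{S^T}\longrightarrow\RPhi_f\Res\mathcal Q
\end{equation}
are isomorphisms. We recall the reason. Let $q:S^+\to S^T$ be the projection, and let $q^-$ and $i^-$ be the maps defined by the opposite Borel subalgebra. The contraction principle and Braden's theorem \cite{Bra} give $\Res\cong q_*i^!\cong q^-_!(i^-)^*$. Since $f$ is constant on the fibres of $q$ and $q^-$, these two descriptions show that $\Res$ commutes with the direct and inverse images that define $\RPhi_f$.

The origin is the only $T$-fixed point of $Z$. So Lemma~\ref{lem:support} and \eqref{eq:commute} show that the perverse cohomology of $\Res\mathcal Q$ lies in $\mathcal A$. The same holds for $\mathcal Q|_{S^T}$. Indeed, this complex is constructible for the product stratification of $S_1^k$, for which the origin is an isolated stratified critical point of $f$.

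By \eqref{eq:commute} and the naturality of base change, the adjunction $i_*i^!\mathcal Q\to\mathcal Q$ gives a commutative square
\[
\begin{tikzcd}
H_T^*((\Res\mathcal K)_0)\arrow{r}{\sim}\arrow{d}[swap]{\alpha}&H_T^*(\Ev\Res\mathcal Q)\arrow{d}{\Ev\alpha}\\
H_T^*(\mathcal K_0)\arrow{r}{\beta}&H_T^*(\Ev(\mathcal Q|_{S^T})).
\end{tikzcd}
\]
Let $B\subset S$ be a small ball about the origin, invariant under the unitary group in $L$. Then $\beta$ is the restriction map from the equivariant cohomology of the pair $(B,B\cap\{\operatorname{Re}f<0\})$, with coefficients in $\mathcal Q$, to that of its $T$-fixed locus. So $\beta$ is $\Sk$-equivariant, and its kernel is $R$-torsion by the localization theorem. Lemma~\ref{lem:support} allows us to apply Proposition~\ref{prop:springer}. It shows that $\beta$ is injective, and that:
\begin{itemize}
\item $\Ev\Res\mathcal Q$ is concentrated in degree zero;
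\item $\Ev\alpha$ is injective on $H^0_T$, and its image $\Sigma$ is an $\Sk$-stable subspace that does not contain the sign character.
\end{itemize}

We now realize $\Sigma$ as the Morse group of a perverse sheaf. Since $T$ acts trivially on $S^T$, a $T$-equivariant complex on $S^T$ is a complex on $S^T\times BT$. Let $p$ be the projection to $S^T$. Then $\alpha$ induces a morphism of perverse sheaves
\[
a:\mathcal M=\pH^0(p_*\Res\mathcal Q)\longrightarrow\mathcal M'=\pH^0\bigl(p_*(\mathcal Q|_{S^T})\bigr),
\]
and $\mathcal M'$ is $\Sk$-equivariant. These sheaves can be computed with $BT$ replaced by a product of projective spaces of large dimension. By proper base change, they lie in $\mathcal A$, and $\Ev a$ is the right vertical map of the square in degree zero. Put
\[
\mathcal I=\sum_{w\in\Sk}w(\operatorname{im}a)\subset\mathcal M'.
\]
By exactness, $\Ev\mathcal I=\sum_ww\Sigma=\Sigma$. This proves (1).

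Let $\mathcal S$ be as in (2). Since $\Ev\Res\mathcal Q$ is concentrated in degree zero, we have $j=0$. For the same reason, the forgetful morphism $\mathcal M\to\pH^0(\Res\mathcal Q)$ becomes an isomorphism after applying $\Ev$. So $\mathcal S$ does not occur in its cokernel, and it must occur in $\mathcal M$. Since $\Ev\ker a=0$, it occurs in $\operatorname{im}a\subset\mathcal I$.
\end{proof}

\begin{proposition}\label{prop:bound}
We have $\sum_{\pi\in\Pi_\lambda(G)}\mm_\phi(\pi)<k$.
\end{proposition}

\begin{proof}
By transversality, $\mathcal P(\pi)|_{S_1}[-\dim C_\phi]$ is a direct sum of simple perverse sheaves. They are the intermediate extensions of $\mathcal L_{C_\pi}$ from the connected components of $C_\pi\cap S_1$. As $\pi$ varies, these summands have distinct supports, and the dimensions of their Morse groups add up to $\sum_\pi\mm_\phi(\pi)$.

Suppose that this sum is at least $k$. Then we can choose a sequence $\mathcal S_1,\dots,\mathcal S_k$ of these summands and nonzero vectors $z_i\in\Ev\mathcal S_i$, such that the vectors belonging to any one summand are linearly independent. Put
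\[
\mathcal S=\mathcal S_1\boxtimes\dots\boxtimes\mathcal S_k.
\]
This is a simple perverse sheaf on $S^T$. Its stabilizer in $\Sk$ is the group $W$ of permutations of equal factors, and $\mathcal S$ is naturally $W$-equivariant. By the Thom--Sebastiani theorem \cite{Mas},
\[
\Ev\mathcal S\cong\Ev\mathcal S_1\otimes\dots\otimes\Ev\mathcal S_k.
\]
This isomorphism is the cross product in cohomology with supports, so $W$ acts by permuting the tensor factors. The vector $z_1\otimes\dots\otimes z_k$ generates a copy of the regular representation of $W$.

Let $C_i\subset V$ be the orbit from which $\mathcal S_i$ comes. Let $C\subset V_k$ be the $H_k$-orbit containing $C_1\times\dots\times C_k$. Its parameter is a sum of relevant parameters, so we may take $\mathcal P=\IC(C,\mathcal L_C)$ in the construction above. We claim that $\mathcal S$ occurs in the perverse cohomology of $\Res\mathcal Q$.

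At a point $x'\in\prod C_i$, the $T$-fixed part of the tangent space $[\hh\otimes\gl_k,x']$ is the tangent space of $\prod C_i$. So $\prod C_i$ is open in $C^T$, and $O=\prod(C_i\cap S_1)$ is open in $(C\cap S)^T$. On a neighbourhood of $O$, the complex $\mathcal Q$ is a shift of the local system $\mathcal L_C$ on the smooth variety $C\cap S$. The attracting locus of this variety is also smooth near $O$. By the Thom isomorphism, near each component of $O$ the complex $\Res\mathcal Q$ is a shift of $\mathcal L_C|_O$. The restriction of $\mathcal L_C$ to $\prod C_i$ has rank one and is equivariant for $\widetilde H^k$, with the prescribed character on each factor $\mu_d$. So it equals $\mathcal L_{C_1}\boxtimes\dots\boxtimes\mathcal L_{C_k}$. As $\mathcal S$ is the intermediate extension of this local system from a component of $O$, the claim follows.

By Proposition~\ref{prop:subobject}(2), $\mathcal S$ is a subquotient of $\mathcal I$. Take a composition series of $\mathcal I$ as an $\Sk$-equivariant perverse sheaf. By Clifford theory, one of its factors is $\operatorname{Ind}_W^{\Sk}(\mathcal S\otimes\tau)$ for a nonzero representation $\tau$ of $W$. Hence $\Ev\mathcal I$ contains $\operatorname{Ind}_W^{\Sk}(\Ev\mathcal S\otimes\tau)$, which contains the regular representation of $\Sk$. This contradicts Proposition~\ref{prop:subobject}(1).
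\end{proof}

\section{Main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $F$ be a $p$-adic field, let $G=\GL_m(D)$ be any inner form of $\GL_n(F)$, and let $\phi$ be a Langlands parameter for $\GL_n(F)$.
\begin{enumerate}
\item If $\phi$ is mild, then
\[
\#\Pi_\phi^\ABV(G)\le\sum_{\pi\in\Pi_\lambda(G)}\mm_\phi(\pi)\le\nu(\phi).
\]
\item If $\phi$ is rigid, then $\eta^{\Evs}_\phi(G)=\LJ[\pi_\phi]$. Either $\Pi_\phi^\ABV(G)$ is empty and $\LJ[\pi_\phi]=0$, or
\[
\Pi_\phi^\ABV(G)=\{\pi\}\qquad\text{and}\qquad\LJ[\pi_\phi]=(-1)^{\dim C_\pi-\dim C_\phi}[\pi]
\]
for an irreducible representation $\pi$ of $G$. If $\phi$ is relevant, the second case holds with $\pi=\pi^G_\phi$.
\item For every Arthur parameter $\psi$,
\[
\Pi^\ABV_{\phi_\psi}(G)=\Pi_\psi(G)\qquad\text{and}\qquad\eta^{\Evs}_{\phi_\psi}(G)=\eta_\psi(G).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is trivial if the packet is empty. Otherwise it is Proposition~\ref{prop:bound} with $k=\nu(\phi)+1$.

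If $\phi$ is rigid, then it is mild and $\nu(\phi)=1$. Apply (1) first with $D=F$. Since $\mm_\phi(\pi_\phi)=1$, we obtain $\eta_\phi^{\Evs}(\GL_n(F))=[\pi_\phi]$. Proposition~\ref{prop:transfer} then gives $\eta^{\Evs}_\phi(G)=\LJ[\pi_\phi]$. Now apply (1) to $G$. At most one $\mm_\phi(\pi)$ is nonzero, and that one equals $1$. If $\phi$ is relevant, it is $\mm_\phi(\pi^G_\phi)$. This proves (2).

Part (3) follows from (2) and Lemma~\ref{lem:classes}(1).
\end{proof}

By Lemma~\ref{lem:classes}(2), part (2) applies to every irreducible representation of $\GL_n(F)$ whose cuspidal support does not contain five consecutive twists of a supercuspidal representation.

\section{Inner forms of special linear groups}\label{sec:SL}

Let $G^1=\SL_m(D)$. Every Langlands parameter for $\SL_n(F)$ is the projection $\bar\phi$ to $\operatorname{PGL}_n(\CC)$ of a parameter $\phi$ for $\GL_n(F)$. The Vogan variety of $\bar\phi$ is again $V$. The group $H\cap\SL_n(\CC)$ is replaced by
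\[
H'=\{g\in\SL_n(\CC):g\lambda(w)g^{-1}\in\CC^\times\lambda(w)\text{ for all }w\in W_F\},
\]
in which it has finite index. Two $H$-orbits lie in the same $H'$-orbit exactly when their parameters differ by a character twist.

We use the Langlands correspondence of \cite{HS,ABPS}. For $\pi\in\Pi_\lambda(G)$ and $x'\in C_\pi$, it gives
\begin{equation}\label{eq:restriction}
\pi|_{G^1}=\bigoplus_\varrho\pi(H'C_\pi,\varrho)^{\oplus\dim\varrho},
\end{equation}
where $\varrho$ runs over the irreducible representations of $\pi_0(H'_{x'})$ with central character $\omega_D$. Distinct pairs $(H'C_\pi,\varrho)$ label distinct irreducible representations. The packet $\Pi^\ABV_{\bar\phi}(G^1)$ and the virtual representation $\eta^{\Evs}_{\bar\phi}(G^1)$ are defined as in Section~\ref{ssec:geom}, using the sheaves $\IC(H'C_\pi,\varrho)$.

\begin{corollary}\label{cor:SL}
If $\phi$ is rigid, and in particular if it is of Arthur type, then
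\[
\eta^{\Evs}_{\bar\phi}(G^1)=(\LJ[\pi_\phi])|_{G^1}.
\]
The packet $\Pi^\ABV_{\bar\phi}(G^1)$ is the support of this virtual representation. It is either empty or a single $L$-packet.
\end{corollary}

\begin{proof}
As an object of $\Per^D(V)$, the sheaf $\IC(H'C_\pi,\varrho)$ is the sum of $\dim\varrho$ copies of $\mathcal P(\pi')$ for each $\pi'$ with $C_{\pi'}\subset H'C_\pi$. These orbits all have the same dimension. Comparing with \eqref{eq:restriction} gives $\eta^{\Evs}_{\bar\phi}(G^1)=\eta^{\Evs}_\phi(G)|_{G^1}$ for every $\phi$. Now apply Theorem~\ref{thm:main}(2).
\end{proof}

Arthur packets of $G^1$ and their stable distributions are obtained by restriction from $G$. So the corollary proves Vogan's conjecture for $G^1$ at the level of packets and stable distributions. We do not treat the character identities for proper endoscopic groups of $G^1$.

\section{Examples}\label{sec:examples}

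We show that the bound in Theorem~\ref{thm:main} is attained for every value $\nu\ge2$ of $\nu(\phi)$. Choose integers
\[
a_1<\dots<a_{2\nu}\le b_1<\dots<b_{2\nu}.
\]
Write $[a,b]$ for the irreducible parameter with infinitesimal parameter $\bigoplus_{t=a}^b|\cdot|^t$. For $w\in\mathfrak S_{2\nu}$ put $\phi_w=\bigoplus_i[a_i,b_{w(i)}]$. These parameters share an infinitesimal parameter $\lambda$. Let $s$ be the transposition $(\nu,\nu+1)$, let $w_0$ be the longest element, and put $\phi=\phi_s$.

A point of $V$ is a chain of linear maps $E(t)\to E(t+1)$ between the eigenspaces of $\lambda$. Let $V^\circ$ be the open set where these maps are injective for $t<a_{2\nu}$ and surjective for $t\ge a_{2\nu}$. Images and kernels define two complete flags in $E(a_{2\nu})=\CC^{2\nu}$. This makes $V^\circ$ a principal bundle over $\mathrm{Fl}\times\mathrm{Fl}$, with group $\prod_{t\ne a_{2\nu}}\GL(E(t))$. The orbits in $V^\circ$ are the $C_{\phi_w}$, and $C_{\phi_w}$ lies over the pairs of flags in relative position $w$. Only these orbits can contain $C_\phi$ in their closures. In particular the numbers $\mm_\phi(\pi_{\phi_w})$ for the split group do not depend on the choice of the $a_i$ and $b_i$.

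\begin{lemma}\label{lem:nu}
We have $c(\phi)=1$ and $\nu(\phi)=\nu$.
\end{lemma}

\begin{proof}
Over $V^\circ$, the scheme $\Lambda$ is a principal bundle over the Steinberg scheme $T^*\mathrm{Fl}\times_{\gl_{2\nu}}T^*\mathrm{Fl}$. The general point of the component attached to $s$ lies over a subregular nilpotent element. A transverse slice to the subregular orbit in the nilpotent cone is the surface $uv=z^{2\nu}$, and over it the Springer resolution is the minimal resolution \cite{Slo}. Our component becomes the square of the middle exceptional curve. Near a general point of that curve there are coordinates $(z,t)$, with $t$ invertible, in which $u=tz^\nu$ and $v=t^{-1}z^\nu$. The fibre product is therefore defined by $z=z'$ and $(t-t')z^\nu=0$. Its local ring at the generic point of $\{z=0\}$ is $\CC(t,t')[z]/(z^\nu)$, which has length $\nu$ and embedding dimension one.
\end{proof}

We also need some Kazhdan--Lusztig polynomials. The Schubert variety of $w_0s$ is the divisor of flags whose $\nu$-dimensional member meets the standard $\CC^\nu$ nontrivially. Choosing a line in the intersection gives a small resolution whose fibres are projective spaces. Hence
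\begin{equation}\label{eq:KLpoly}
P_{w_0w,\,w_0s}(1)=\#\{i\le\nu:w(i)>\nu\}.
\end{equation}

\begin{example}[One member of multiplicity $\nu$]\label{ex:one}
Take $d=2\nu$, and choose the endpoints so that $a_i\equiv i$ and $b_i+1\equiv2\nu+1-i$ modulo $d$. The only relevant orbit in $V^\circ$ is the open orbit $C_{\phi_{w_0}}$. Let $\pi=\pi^G_{\phi_{w_0}}$. On $V^\circ$, the sheaf $\mathcal P(\pi)$ has zero stalks outside the open orbit. So it has the same characteristic cycle as the extension by zero $\mathcal J$ of the constant perverse sheaf on that orbit.

By the inversion formula \cite[Theorem 3.1]{KL}, $\IC(C_{\phi_w})$ occurs in $\mathcal J$ with multiplicity $P_{1,w_0w}(1)\ge1$. For $w=s$ this multiplicity is $\nu$, by \eqref{eq:KLpoly}. Theorem~\ref{thm:main}(1) and Lemma~\ref{lem:nu} now give
\[
\nu\ \ge\ \mm_\phi(\pi)\ =\ \mm_\phi(\mathcal J)\ \ge\ \nu+\sum_{w\ne s}\mm_\phi(\pi_{\phi_w}).
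\]
Thus $\Pi^\ABV_\phi(G)=\{\pi\}$ and $\mm_\phi(\pi)=\nu(\phi)$. We also learn that $\eta_\phi^{\Evs}(\GL_n(F))=[\pi_\phi]$. As noted above, this last statement holds for every choice of the endpoints.
\end{example}

\begin{example}[A packet with $\nu$ members]\label{ex:many}
Write $i'=2\nu+1-i$. Take $d=\nu$, and choose the endpoints so that $a_i\equiv b_i+1\equiv\min(i,i')$ modulo $d$. Then $\phi_w$ is relevant exactly when $w=\prod_{i\in I}(i,i')$ for a subset $I\subset\{1,\dots,\nu\}$. For such $w$, the number \eqref{eq:KLpoly} is $\#I$. The inversion formula gives
\[
[\pi_\phi]=-\sum_w\operatorname{sgn}(w)\,P_{w_0w,\,w_0s}(1)\,[M_{\phi_w}].
\]
For $i\le\nu$, let $A_i$ and $B_i$ be the classes of the standard representations over $D$ with parameters $[a_i,b_i]\oplus[a_{i'},b_{i'}]$ and $[a_i,b_{i'}]\oplus[a_{i'},b_i]$. Writing parabolic induction as a product, we obtain
\[
\LJ[\pi_\phi]=\sum_I(-1)^{\#I-1}\,\#I\,\prod_{i\in I}B_i\prod_{i\notin I}A_i
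=\sum_{i=1}^\nu B_i\prod_{j\ne i}(A_j-B_j).
\]
The two segments of $A_i$ are linked, and those of $B_i$ are their union and intersection. So $B_i$ and $A_i-B_i$ are classes of irreducible representations \cite{Tad}. Different values of $i$ give different cuspidal lines over $D$, since the residues of $a_1,\dots,a_\nu$ modulo $d$ are distinct. Hence the $\nu$ terms of the last sum are irreducible, and their Langlands parameters are distinct.

By Example~\ref{ex:one} and Proposition~\ref{prop:transfer}, this sum is $\eta_\phi^{\Evs}(G)$. Therefore
\[
\#\Pi^\ABV_\phi(G)=\nu=\nu(\phi),
\]
and both inequalities in Theorem~\ref{thm:main}(1) are equalities.
\end{example}

\end{document}
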